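\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\br}{\bm r}
\newcommand{\bv}{\bm v}
\newcommand{\bx}{\bm x}
\newcommand{\by}{\bm y}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\CAdv}{\mathsf{CAdv}}
\newcommand{\Univ}{\mathsf{Univ}}

\title{Channel universality for low coordinate degree algorithms:\\
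A short proof of a two-sided bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kunisky proved that, when a weak random signal is observed entrywise through a
smooth noisy channel, the ability of \emph{low coordinate degree functions} to
detect it is governed by the \emph{Fisher information} of the channel. We give a
short, elementary, and self-contained proof of this \emph{channel universality}
theorem. The argument compares elementary symmetric polynomials with powers of a
sum, using one induction and one application of Cauchy's estimate. It also proves
more: at every degree, the coordinate advantage is within a constant factor of the
polynomial advantage of the corresponding Gaussian model. The original lower
bounds required either further moment assumptions and a subtracted error term, or
a prior whose entries had been replicated many times. Both the loose and the
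tight forms of the original theorem follow at once.
\end{abstract}

\tableofcontents

\section{Introduction}

Many detection problems in high-dimensional statistics seem to be solvable at
signal strengths where no efficient algorithm solves them. A standard way to give
evidence for this is to bound the \emph{advantage} of low degree polynomials
\cite{Hop18,KWB22,Wei25}. Under additive Gaussian noise the advantage has a simple
closed form, and so the Gaussian case is by far the best understood. One would like
to carry that understanding over to other kinds of noise.

The main theorem of Kunisky \cite{Kun25a} does this. Working with a class of
statistics larger than polynomials, it compares a general noisy channel with the
Gaussian channel of equal Fisher information. The purpose of this paper is to give
a simpler proof of that theorem. Throughout, statement numbers in \cite{Kun25a}
refer to the arXiv version of March 2024.

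\subsection{Detecting signals through noisy channels}

We use the model and terminology of \cite{Kun25a}.

\begin{definition}[Continuous latent variable model]
Fix $N \geq 1$ and a set $\Sigma \subseteq \RR$ containing $0$. A \emph{channel}
is a family $\sP = (\sP_a)_{a \in \Sigma}$ of probability measures on a measurable
space $\Omega$, and a \emph{prior} is a probability measure $\sX$ on $\Sigma^N$.
The \emph{continuous latent variable model (CLVM)} $(\sX, \sP)$ is the pair of laws
on $\Omega^N$
\[
  \QQ := \sP_0^{\otimes N}, \qquad
  \PP := \EE_{\bx \sim \sX}\big[\sP_{x_1} \otimes \cdots \otimes \sP_{x_N}\big].
\]
\end{definition}
\noindent
The task is to decide from one observation $\by \in \Omega^N$ which of the two laws
produced it.

\subsection{Low coordinate degree algorithms}

For $T \subseteq [N]$, let $V_T \subseteq L^2(\QQ)$ consist of the functions of
$(y_i)_{i \in T}$ alone. Let $V_{\leq D}$ be the span of the $V_T$ with
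$|T| \leq D$. Its members are said to have \emph{coordinate degree} at most $D$, a
notion due to Hopkins \cite{Hop18}. Their power to tell $\PP$ from $\QQ$ is
measured by the \emph{coordinate advantage}
\[
  \CAdv_{\leq D}(\sX, \sP) :=
  \sup\big\{ \EE_{\PP} f \, : \, f \in V_{\leq D},\ \EE_{\QQ} f^2 \leq 1 \big\}.
\]
The benchmark against which we compare it is
\[
  \Univ_{\leq D}(\sX, 1/F) :=
  \sum_{d = 0}^D \frac{1}{d!}\, \EE \big(F \langle \bx, \bx' \rangle\big)^d,
\]
where $F \geq 0$ and $\bx, \bx' \sim \sX$ are independent. For $F > 0$, this is the
squared advantage of degree $D$ polynomials when the channel adds Gaussian noise of
variance $1/F$ \cite[Theorem 2.6]{KWB22}. That fact explains our interest in
$\Univ_{\leq D}$, but our proofs do not use it.

\subsection{Summary of contributions}

\paragraph{Universality}
We prove the following, stated precisely as Theorem~\ref{thm:main}.

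\begin{theorem}[Informal]
If the entries of the signal are typically $O(N^{-1/4})$ and the channel is
regular with Fisher information $F$, then $\CAdv_{\leq D}(\sX, \sP)^2$ and
$\Univ_{\leq D}(\sX, 1/F)$ agree up to a factor independent of $N$ and $D$.
\end{theorem}
\noindent
This contains both Theorem~3.9 (``loose'' universality) and Theorem~3.17 (``tight''
universality) of \cite{Kun25a}. To our knowledge, the matching lower bound for a
prior that has not been diluted by replicating its entries is new.

\paragraph{Proof technique}
Like the original proof, ours starts by writing $\CAdv_{\leq D}^2$ as
$\sum_{d \leq D} \EE\, e_d(\br)$. Here $e_d$ is the elementary symmetric polynomial
and $\br$ is a random vector whose entries sum to $s + O(1)$, with
$s = F\langle \bx, \bx' \rangle$.

The original proof then passes to a truncated exponential of $\sum_i r_i$. It shows
that even truncations of the exponential have uniformly Lipschitz logarithms, by a
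three-case analysis of an integral representation. It needs two further arguments,
one for each lower bound, to recover what was lost in passing to the exponential.

We compare $e_d(\br)$ with $s^d/d!$ directly. If $|s|$ is large relative to $d$, a
short induction bounds $e_d(\br)$ from both sides. If not, both quantities are
exponentially small in $d$. This single comparison gives the upper and lower bounds
together. The whole proof is contained in Sections~\ref{sec:lvm}
and~\ref{sec:univ}.

\subsection{Related work}

\paragraph{Channel universality}
The role of the Fisher information was first recognized for spiked matrix models
\cite{LKZ15,KXZ16,PWBM18}. Comparisons of low degree advantages with Gaussian ones
were given for Bernoulli channels in \cite[Appendix B.1]{BBKMW21} and for special
exponential families in \cite{Kun21}. The general theorem is from \cite{Kun25a},
which contains the only earlier proof that we know; its sequel \cite{Kun25b} treats
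categorical signals. Dilution was introduced to low degree analysis in
\cite{BBHLS21}.

\paragraph{Ideas retained from earlier proofs}
Proposition~\ref{prop:formula} is the formula in Theorem~3.5 of \cite{Kun25a}, and
rests on the Hoeffding or Efron--Stein decomposition \cite{Hoe48,ES81}. The Taylor
expansion in Proposition~\ref{prop:taylor} is also from \cite{Kun25a}. We prove both
from scratch. Discarding odd moments of the overlap because they are non-negative,
and splitting according to the size of the overlap, are familiar devices in the
Gaussian theory; see \cite{KWB22,BEHSWZ22}.

\paragraph{Elementary symmetric polynomials}
Upper bounds on $e_d$ for arguments of mixed signs were developed by Gopalan and
Yehudayoff \cite{GY14} and by Tao \cite{Tao23}, who also evaluates the generating
polynomial at complex points. The Cauchy estimate that we use is a standard bound
of this type. We also need a \emph{lower} bound. Its proof, which controls a ratio
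by deleting one variable at a time, follows the pattern of classical arguments for
the non-vanishing of partition functions \cite{HL72,She85}.

\section{Notation}

Let $[N] := \{1, \dots, N\}$. For $\br \in \RR^N$ and $t \in \RR$, put
\[
  e_d(\br) := \sum_{T \subseteq [N],\, |T| = d}\ \prod_{i \in T} r_i,
  \qquad
  \cosh^{\leq D}(t) := \sum_{\substack{0 \leq d \leq D \\ d \text{ even}}}
  \frac{t^d}{d!},
\]
so that $e_0 = 1$ and $e_d = 0$ for $d > N$. We use the convention $0^0 = 1$. The
vector $\br^{(i)}$ is $\br$ with its $i$th entry set to zero. An unadorned $\EE$
averages over independent $\bx, \bx' \sim \sX$.

\section{Main results}

\subsection{General theory}

The definitions and assumptions below are those of \cite{Kun25a}.

\begin{definition}[Good CLVM and channel overlap]
A CLVM is \emph{good} if $\Sigma$ is a neighborhood of $0$ and every $\sP_a$ has a
square-integrable density with respect to $\sP_0$. In that case we set
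\[
  \ell_a := \frac{d\sP_a}{d\sP_0} - 1, \qquad
  R(a, b) := \langle \ell_a, \ell_b \rangle_{L^2(\sP_0)},
\]
and call $R$ the \emph{channel overlap}.
\end{definition}

\begin{assumption}[Prior assumptions]
For constants $A, B_2, B_4, B_6 > 0$, almost surely for $\bx \sim \sX$:
\begin{enumerate}
\item[P1.] $\|\bx\|_\infty \leq A$.
\item[P2.] $\|\bx\|_q \leq B_q N^{1/q - 1/4}$ for $q = 2, 4, 6$.
\end{enumerate}
\end{assumption}

\begin{assumption}[Channel assumptions]
With the same $A$:
\begin{enumerate}
\item[C1.] $R$ is of class $\sC^4$ on a neighborhood of $[-A, A]^2$.
\item[C2.] $\partial_a^2 \partial_b R(0, 0) = 0$.
\end{enumerate}
\end{assumption}
\noindent
The \emph{Fisher information} of the channel is
$F := \partial_a \partial_b R(0, 0)$.

\begin{theorem}[Two-sided channel universality]
\label{thm:main}
Let $(\sX, \sP)$ be a good CLVM satisfying P1, P2, C1, and C2. There is a constant
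$C \geq 1$, depending only on $\sP$, $A$, $B_4$, and $B_6$, such that for every
integer $D \geq 0$,
\[
  C^{-1}\, \Univ_{\leq D}(\sX, 1/F)
  \ \leq\ \CAdv_{\leq D}(\sX, \sP)^2
  \ \leq\ C\, \Univ_{\leq D}(\sX, 1/F).
\]
\end{theorem}

To recover the original statements, define the \emph{$k$-dilution} $\sD_k \sX$ to be
the law of the vector in $\RR^{kN}$ obtained from $\bx / \sqrt{k}$, for
$\bx \sim \sX$, by repeating each entry $k$ times.

\begin{corollary}[Loose and tight universality; Theorems 3.9 and 3.17 of \cite{Kun25a}]
\label{cor:original}
Under the hypotheses of Theorem~\ref{thm:main}, there are $C_1, C_2, C_3 > 0$,
depending only on $\sP$, $A$, $B_4$, and $B_6$, such that for all $D \geq 0$ and
$k \geq 1$,
\begin{gather*}
  C_2 \Univ_{\leq D}(\sX, 1/F) - C_3 \Univ_{\leq D - 2}(\sX, 1/F)
  \leq \CAdv_{\leq D}(\sX, \sP)^2 \leq C_1 \Univ_{\leq D}(\sX, 1/F), \\
  C_2 \Univ_{\leq D}(\sX, 1/F)
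  \leq \CAdv_{\leq D}(\sD_k \sX, \sP)^2 \leq C_1 \Univ_{\leq D}(\sX, 1/F).
\end{gather*}
\end{corollary}
\noindent
In \cite{Kun25a}, the first line is proved for even $D$, and its lower bound assumes
P2 for $q = 8, 10, 12$ as well. The second line is stated for $k \geq D^2$. None of
these restrictions is needed.

\subsection{Applications}

Two large families of channels motivate the assumptions; see Propositions~3.11
and~3.12 of \cite{Kun25a}. We give brief verifications in Appendix~\ref{app}.

\begin{proposition}[Additive noise and exponential families]
\label{prop:channels}
Consider a good CLVM in which $\Sigma$ is an open interval containing $[-A, A]$.
\begin{enumerate}
\item Let $\sP_a$ have density $\rho(y - a)$, with $\rho$ positive, even, and
differentiable. If C1 holds, then so does C2, and $F = \int (\rho')^2 / \rho$.
\item Let $\sP_0$ have mean $\mu$ and variance $\sigma^2 > 0$, and let $\sP_a$ be the
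exponential tilt of $\sP_0$ with mean $\mu + a$. Then C1 and C2 hold, and
$F = 1/\sigma^2$.
\end{enumerate}
\end{proposition}

\begin{remark}
We keep C1 as a hypothesis in the first part because smoothness of $\rho$ does not
imply it. For $\rho(y)$ proportional to $\exp(-\exp(y^2))$, the integral
$\int \rho(y - a)^2/\rho(y)\, dy$ is infinite for every $a \neq 0$.
\end{remark}

Our lower bound also shortens the analysis of spiked matrices. Let $\pi$ be a
boundedly supported law with mean $0$ and variance $1$, and fix $\lambda > 0$. Let
$\sX_n$ be the law of $(\lambda v_i v_j / \sqrt{n})_{1 \leq i < j \leq n}$ for
$\bv \sim \pi^{\otimes n}$.

\begin{corollary}[Spiked matrix model]
\label{cor:spiked}
Let $\sP$ be the channel of a good CLVM satisfying C1 and C2. If
$\lambda^2 F \geq 1$ and $D(n) \to \infty$, then
$\CAdv_{\leq D(n)}(\sX_n, \sP) \to \infty$.
\end{corollary}
\noindent
Corollary~3.22 of \cite{Kun25a} obtains this divergence from random matrix theory,
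for additive noise with $\lambda^2 F > 1$ and $D(n) = \omega(\log n)$.

\section{Latent variable models}
\label{sec:lvm}

In this section and the next, $(\sX, \sP)$ satisfies the hypotheses of
Theorem~\ref{thm:main}. For independent $\bx, \bx' \sim \sX$, we write
\begin{equation}
  r_i := R(x_i, x_i'), \qquad s := F \langle \bx, \bx' \rangle.
  \label{eq:rs}
\end{equation}

\subsection{Coordinate advantage}

\begin{proposition}
\label{prop:formula}
We have $\CAdv_{\leq D}(\sX, \sP)^2 = \sum_{d = 0}^D \EE\, e_d(\br)$, and
$\EE\, e_d(\br) \geq 0$ for every $d$.
\end{proposition}
\begin{proof}
For $T \subseteq [N]$, define
$g_T(\by) := \EE \prod_{i \in T} \ell_{x_i}(y_i) \in V_T$. This average is well
defined in $L^2(\QQ)$, because continuity of $R$ makes $a \mapsto \ell_a$ a
continuous map from $[-A, A]$ to $L^2(\sP_0)$. We have
\[
  \frac{d\PP}{d\QQ} = \EE \prod_{i = 1}^N \big(1 + \ell_{x_i}(y_i)\big)
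  = \sum_{T \subseteq [N]} g_T,
  \qquad
  \|g_T\|^2 = \EE \prod_{i \in T} r_i.
\]
In particular, $\EE\, e_d(\br) = \sum_{|T| = d} \|g_T\|^2 \geq 0$.

Each $\ell_a$ has mean zero under $\sP_0$. Integrating first over a coordinate in
$T \setminus U$, we see that $g_T \perp V_U$ whenever $T \not\subseteq U$. So the
$g_T$ are pairwise orthogonal, and those with $|T| > D$ are orthogonal to
$V_{\leq D}$. Thus $g := \sum_{|T| \leq D} g_T$ lies in $V_{\leq D}$ and satisfies
$\EE_{\PP} f = \langle g, f \rangle$ for all $f \in V_{\leq D}$. By the
Cauchy--Schwarz inequality and its equality case,
$\CAdv_{\leq D}(\sX, \sP)^2 = \|g\|^2 = \sum_{|T| \leq D} \|g_T\|^2$.
\end{proof}

\subsection{Expansion of the channel overlap}

\begin{proposition}
\label{prop:taylor}
We have $F \geq 0$, and there is $K = K(\sP, A)$ such that, for
$a, b \in [-A, A]$,
\[
  |R(a, b) - Fab| \leq K(a^4 + b^4), \qquad |R(a, b)| \leq K(a^2 + b^2).
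\]
\end{proposition}
\begin{proof}
The function $R$ is symmetric, and vanishes on both axes because $\ell_0 = 0$.
Together with C2, this shows that its cubic Taylor polynomial at the origin is
$Fab$. Its fourth derivatives are bounded on $[-A, A]^2$, so Taylor's theorem gives
the first bound. The second follows after enlarging $K$. Finally,
$F = \lim_{a \to 0} \|\ell_a\|^2 / a^2 \geq 0$.
\end{proof}

It follows that the terms of
$\Univ_{\leq D}(\sX, 1/F) = \sum_{d = 0}^D \EE s^d / d!$ are also non-negative:
\begin{equation}
  \EE s^d = F^d\, \big\| \EE\, \bx^{\otimes d} \big\|^2 \geq 0.
  \label{eq:moments}
\end{equation}

\section{Channel universality}
\label{sec:univ}

\subsection{Elementary symmetric polynomials}

This subsection is deterministic. The following lemma is the main step. It says
that $e_d(\br)$ behaves like $(\sum_i r_i)^d/d!$ once the sum is large, whatever the
signs of the entries.

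\begin{lemma}[Ratio bound]
\label{lem:ratio}
Let $d \geq 1$ and $\br \in [-\frac18, \frac18]^N$. Suppose that
$\sum_i r_i^2 \leq p$ and that $S := \sum_i r_i \geq 8p + d/4$. Then
$e_{d - 1}(\br) > 0$ and
\begin{equation}
  (S - 8p)\, e_{d - 1}(\br) \leq d\, e_d(\br) \leq S\, e_{d - 1}(\br).
  \label{eq:ratio}
\end{equation}
Consequently, $(S - 8p)^d / d! \leq e_d(\br) \leq S^d / d!$.
\end{lemma}
\begin{proof}
We induct on $d$, for all $\br$ at once. The case $d = 1$ is clear, so let
$d \geq 2$. Each $\br^{(i)}$ has sum at least $8p + (d - 1)/4$, so the inductive
hypothesis gives $e_{d - 1}(\br^{(i)}) \geq \frac14 e_{d - 2}(\br^{(i)}) > 0$. Hence
\begin{equation}
  e_{d - 1}(\br) = e_{d - 1}(\br^{(i)}) + r_i\, e_{d - 2}(\br^{(i)})
  \geq \tfrac18\, e_{d - 2}(\br^{(i)}) > 0.
  \label{eq:delete}
\end{equation}
Multiply the equality in \eqref{eq:delete} by $r_i$ and sum over $i$. Since
$\sum_i r_i\, e_{d - 1}(\br^{(i)}) = d\, e_d(\br)$, we get
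\[
  S\, e_{d - 1}(\br) - d\, e_d(\br) = \sum_{i = 1}^N r_i^2\, e_{d - 2}(\br^{(i)}).
\]
By the inequalities in \eqref{eq:delete}, the right side lies between $0$ and
$8p\, e_{d - 1}(\br)$. This is \eqref{eq:ratio}. The last claim follows by applying
\eqref{eq:ratio} in degrees $1, \dots, d$.
\end{proof}

Allowing a summable error, we can drop the requirement that the sum be large.

\begin{lemma}[Comparison with powers]
\label{lem:compare}
Let $\br \in [-\frac18, \frac18]^N$ and $s \in \RR$ satisfy $\sum_i r_i^2 \leq p$
and $|\sum_i r_i - s| \leq p$. Put
\[
  u := \max(|s| - 9p,\, 0), \qquad \gamma := \tfrac12 \exp(\tfrac12) < 1, \qquad
  \eta_d := 2\exp(22p)\, \gamma^d.
\]
Then
\begin{align}
  \Big| e_d(\br) - \frac{s^d}{d!} \Big|
  &\leq \frac{(u + 10p)^d - u^d}{d!} + \eta_d
  && \text{for all } d \geq 0, \label{eq:close} \\
  \frac{u^d}{d!} &\leq e_d(\br) + \eta_d
  && \text{for all even } d \geq 0. \label{eq:even}
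\end{align}
\end{lemma}
\begin{proof}
Both claims are trivial for $d = 0$ and are unchanged by
$(\br, s) \mapsto (-\br, -s)$. So assume $d \geq 1$ and $s \geq 0$, and write
$S := \sum_i r_i$.

\emph{Case 1, $s \geq 9p + d/4$:} Here $S \geq 8p + d/4$ and
$u \leq S - 8p \leq S \leq u + 10p$. By Lemma~\ref{lem:ratio}, $e_d(\br)$ lies in
the interval $[u^d/d!,\, (u + 10p)^d/d!]$. So does $s^d/d!$, and both claims follow.

\emph{Case 2, $s < 9p + d/4$:} For complex $z$ with $|z| = 2$,
\[
  |1 + z r_i|^2 = 1 + 2 r_i \operatorname{Re} z + 4 r_i^2
  \leq \exp(2 r_i \operatorname{Re} z + 4 r_i^2).
\]
Thus $|\prod_i (1 + z r_i)| \leq \exp(2|S| + 2p) \leq \exp(22p + d/2)$. The
coefficient of $z^d$ in this product is $e_d(\br)$, so Cauchy's estimate gives
$|e_d(\br)| \leq \eta_d / 2$. Also,
$0 \leq u^d/d! \leq s^d/d! \leq 2^{-d} \exp(2s) \leq \eta_d / 2$. Both claims follow
again.
\end{proof}

Lastly, we sum the main term of \eqref{eq:close} over $d$.

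\begin{lemma}[Shifting]
\label{lem:shift}
For all $u, h \geq 0$ and $D \geq 0$,
\[
  \sum_{d = 0}^D \frac{(u + h)^d - u^d}{d!} \leq 3 \exp(h) \cosh^{\leq D}(u).
\]
\end{lemma}
\begin{proof}
Let $t_m := u^m / m!$. By the binomial theorem, the left side is the sum of
$t_m h^j / j!$ over $j \geq 1$ and $m \geq 0$ with $j + m \leq D$. It is therefore
at most $\exp(h) \sum_{m < D} t_m$. For odd $m$, we have
$t_m^2 = \frac{m + 1}{m} t_{m - 1} t_{m + 1} \leq (t_{m - 1} + t_{m + 1})^2$. So the
odd terms with $m < D$ add up to at most $2 \cosh^{\leq D}(u)$.
\end{proof}

\subsection{Two-sided universality: Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Abbreviate $\CAdv := \CAdv_{\leq D}(\sX, \sP)$ and
$\Univ := \Univ_{\leq D}(\sX, 1/F)$. By Proposition~\ref{prop:formula} and
\eqref{eq:moments}, each of $\CAdv^2$ and $\Univ$ is a sum of non-negative terms
indexed by $d$, and the term $d = 0$ equals $1$.

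Assumption P2 gives $\|\bx\|_4 \leq B_4$ and
$\|\bx\|_\infty \leq \|\bx\|_6 \leq B_6 N^{-1/12}$. By
Proposition~\ref{prop:taylor}, the variables \eqref{eq:rs} almost surely satisfy
\[
  \Big| \sum_i r_i - s \Big| \leq 2K B_4^4, \qquad
  \sum_i r_i^2 \leq 4K^2 B_4^4, \qquad
  \max_i |r_i| \leq 2K B_6^2 N^{-1/6}.
\]
If $N < N_0 := (16 K B_6^2)^6$, then $1 \leq \CAdv^2 \leq (1 + 2KA^2)^{N_0}$ and
$1 \leq \Univ \leq \exp(F A^2 N_0)$, and we are done. Otherwise
$\max_i |r_i| \leq \frac18$, and Lemma~\ref{lem:compare} applies with
$p := (2K + 4K^2) B_4^4$. With $u$ and $\eta_d$ as in that lemma, set
\[
  \eta := \sum_{d \geq 0} \eta_d < \infty, \qquad
  W := \EE \cosh^{\leq D}(u) \geq 1.
\]

Sum \eqref{eq:close} over $d \leq D$, apply Lemma~\ref{lem:shift}, and take
expectations. This gives
\begin{equation}
  |\CAdv^2 - \Univ| \leq M W, \qquad \text{where } M := 3\exp(10p) + \eta.
  \label{eq:difference}
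\end{equation}
It remains to bound $W$ by each of $\Univ$ and $\CAdv^2$. We use $u \leq |s|$ for the
first and \eqref{eq:even} for the second. In both cases we then restore the
non-negative terms of odd degree:
\[
  W \leq \sum_{\substack{d \leq D \\ d \text{ even}}} \frac{\EE s^d}{d!} \leq \Univ,
  \qquad
  W \leq \eta + \sum_{\substack{d \leq D \\ d \text{ even}}} \EE\, e_d(\br)
  \leq (1 + \eta)\, \CAdv^2.
\]
Substituting these into \eqref{eq:difference} proves the theorem with
$C = 1 + (1 + \eta) M$.
\end{proof}

\subsection{Loose and tight universality: Proof of Corollary~\ref{cor:original}}

\begin{proof}[Proof of Corollary~\ref{cor:original}]
Take $C_1 = C$, $C_2 = C^{-1}$, and any $C_3 > 0$. The first line follows from
Theorem~\ref{thm:main}, since $\Univ_{\leq D - 2}(\sX, 1/F) \geq 0$ by
\eqref{eq:moments} (the sum is empty if $D < 2$).

For the second line, the $k$-dilution $\widetilde{\bx}$ of $\bx$ satisfies
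$\|\widetilde{\bx}\|_\infty \leq A$ and
\[
  \|\widetilde{\bx}\|_q = k^{1/q - 1/2} \|\bx\|_q \leq B_q (kN)^{1/q - 1/4}.
\]
So Theorem~\ref{thm:main} applies to $\sD_k \sX$ with the same $C$. Dilution
preserves inner products, and hence
$\Univ_{\leq D}(\sD_k \sX, 1/F) = \Univ_{\leq D}(\sX, 1/F)$.
\end{proof}

\section{Applications}

\subsection{Spiked matrix models: Proof of Corollary~\ref{cor:spiked}}

\begin{proof}[Proof of Corollary~\ref{cor:spiked}]
Here $N = \binom{n}{2}$ and every entry of the signal is $O(N^{-1/4})$. So P1 and P2
hold for large $n$, with constants independent of $n$. By Theorem~\ref{thm:main}, it
is enough to show that $\Univ_{\leq D(n)}(\sX_n, 1/F) \to \infty$. For independent
$\bv, \bv' \sim \pi^{\otimes n}$,
\[
  s = \frac{\lambda^2 F}{2} \bigg( \frac{\langle \bv, \bv' \rangle^2}{n}
      - \frac{1}{n} \sum_{i = 1}^n (v_i v_i')^2 \bigg).
\]
By the central limit theorem and the law of large numbers, $s$ converges in law to
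$\xi := \frac{\lambda^2 F}{2}(Z^2 - 1)$, where $Z$ is a standard Gaussian. For each
fixed $m$, \eqref{eq:moments} and Fatou's lemma give
\[
  \liminf_{n \to \infty} \Univ_{\leq D(n)}(\sX_n, 1/F)
  \geq \liminf_{n \to \infty} \EE \cosh^{\leq m}(s) \geq \EE_Z \cosh^{\leq m}(\xi).
\]
As $m \to \infty$, the right side increases to $\EE_Z \cosh(\xi)$, which is infinite
when $\lambda^2 F \geq 1$.
\end{proof}

\appendix

\section{Omitted proofs}
\label{app}

\subsection{Assumptions on channels: Proof of Proposition~\ref{prop:channels}}

\begin{proof}[Proof of Proposition~\ref{prop:channels}]
\emph{Additive noise.} Since $\rho$ is even, the substitution $y \mapsto -y$ shows
that $R(-a, -b) = R(a, b)$ near the origin. All third derivatives of $R$ therefore
vanish there, which gives C2.

Because $R$ vanishes on the axes, $R(a, b)/(ab)$ is the average of
$\partial_a \partial_b R$ over the rectangle with opposite corners $(0, 0)$ and
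$(a, b)$. So $\langle \ell_a / a, \ell_b / b \rangle \to F$ as $a, b \to 0$. It
follows that $\ell_a / a$ converges in $L^2(\sP_0)$ to a function of squared norm
$F$. Its pointwise limit is $-\rho'/\rho$, whence $F = \int (\rho')^2/\rho$.

\emph{Exponential families.} Let $\psi$ be the cumulant generating function of
$\sP_0$, and write $1 + \ell_a(y) = \exp(\theta(a) y - \psi(\theta(a)))$. The
function $\theta$ is strictly increasing, with $\theta(0) = 0$. Square-integrability
means that $\psi(2\theta(a)) < \infty$ for all $a \in \Sigma$. Since $\Sigma$ is
open, each $2\theta(a)$ lies in the interior of the interval $\{\psi < \infty\}$. By
convexity, so does each $\theta(a) + \theta(b)$.

On that interior, $\psi$ is analytic and $\psi'' > 0$. Hence
$\theta(a) = (\psi')^{-1}(\mu + a)$ is analytic, and so is
\[
  R(a, b) = \exp\big( \psi(\theta(a) + \theta(b)) - \psi(\theta(a))
  - \psi(\theta(b)) \big) - 1.
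\]
This gives C1. Differentiating once,
\[
  \partial_b R(a, 0) = \theta'(0) \big( \psi'(\theta(a)) - \psi'(0) \big)
  = \frac{a}{\sigma^2}.
\]
The right side is linear in $a$, which gives both C2 and $F = 1/\sigma^2$.
\end{proof}

\end{document}
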